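\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{b^\star}
\newcommand{\lin}{\lambda_{\rm in}}
\newcommand{\lout}{\lambda_{\rm out}}
\newcommand{\ud}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\gexp}{gexp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The minimax rate for barycenters]{The minimax rate for barycenters in Alexandrov spaces with extendible geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the minimax risk of estimating a barycenter in geodesic spaces of nonnegative curvature when the geodesics from the barycenter to the data extend in both directions. The result holds for all extension factors and all sample sizes, and the empirical barycenter attains it. Le Gouic, Paris, Rigollet and Stromme obtained a parametric rate when a constant $k$, computed from the extension factors, is positive. We improve their bound and complete the range. For $k=0$ the barycenter is still unique and the optimal squared error is of order $n^{-1/3}$. For $k<0$ we identify an error floor that no estimator can pass. The upper bounds are dimension-free, and the lower bounds are realized by explicit polyhedral spaces.
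\end{abstract}

\maketitle

\section{Introduction}

The mean of $n$ independent observations in a Hilbert space has mean squared error $\sigma^2/n$, where $\sigma^2$ is the variance. No other feature of the distribution matters, and neither does the dimension. Under positive curvature no such guarantee can hold without a further assumption, since two antipodal points on a sphere already have many means. One therefore looks for a geometric condition that restores it, and for the exact price of weakening that condition. This paper computes the price for the bi-extendibility condition of Le Gouic, Paris, Rigollet and Stromme~\cite{LPRS}.

\subsection{Barycenters}

Let $(S,d)$ be a metric space and let $\mathcal P_2(S)$ be the set of Borel probability measures on $S$ with finite second moment. A \emph{barycenter} of $P\in\mathcal P_2(S)$ is a minimizer $\bs$ of $b\mapsto\int d^2(b,x)\,\ud P(x)$, and the minimum $\sigma^2$ is the \emph{variance} of $P$. Given independent $X_1,\dots,X_n\sim P$, an \emph{empirical barycenter} $b_n$ is a measurably chosen barycenter of $P_n=\frac1n\sum_i\delta_{X_i}$. As in~\cite{LPRS}, the upper bounds apply whenever these objects exist.

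Rates for $b_n$ in terms of metric entropy were proved in~\cite{ACLGP,Sch19}, and the first of these papers introduced extendible geodesics into the problem. Dimension-free rates in nonnegative curvature were then obtained in~\cite{LPRS}; see also~\cite[Chapter~8]{CNWR}. To our knowledge that theorem is still the best available in its setting. Recent dimension-free bounds~\cite{BS25,BBS26,Sch26} require an upper curvature bound, which is not assumed here.

On the negative side, Eltzner and Huckemann~\cite{EH19} found distributions on spheres whose empirical barycenters fluctuate at the scale $n^{-1/6}$. Hundrieser, Eltzner and Huckemann~\cite{HEH} showed that no estimator is uniformly consistent near a distribution with several barycenters. These works do not determine which extension factors allow such behavior.

\subsection{Overview of main results}

Fix $\lin,\lout>0$. A geodesic $\gamma:[0,1]\to S$ is \emph{$(\lin,\lout)$-extendible} if it is the restriction of a geodesic defined on $[-\lin,1+\lout]$. All geodesics in this paper are minimizing and have constant speed.

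\begin{defi}
A triple $(S,P,\bs)$ is \emph{admissible} if $S$ is a complete separable geodesic space with $\curv(S)\ge0$, the point $\bs$ is a barycenter of $P\in\mathcal P_2(S)$, and every $x\in\supp(P)$ is reached from $\bs$ by a $(\lin,\lout)$-extendible geodesic.
\end{defi}

Put
\[
\alpha=\frac{\lout}{1+\lout},\qquad k=\alpha-\frac1{\lin}.
\]
The main theorem of~\cite{LPRS} states that if $k>0$, then $\bs$ is unique and
\begin{equation}\label{eq:old}
\E\,d^2(b_n,\bs)\le\frac{4\sigma^2}{k^2n}.
\end{equation}
(Its informal version, \cite[Theorem~1]{LPRS}, displays $k$ in place of $k^2$. The bound~\eqref{eq:old} is what Theorems~10 and~14 there give, and Theorem~\ref{thm:main} shows that the square cannot be removed.) The bound degenerates as $k\downarrow0$, and nothing is asserted for $k\le0$.

For any real $k$, the function $t\mapsto kt+\alpha^2t^3$ is convex on $[0,\infty)$ and vanishes at $0$. Hence there is a unique $\varrho_n>0$ with
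\begin{equation}\label{eq:rho}
k\varrho_n+\alpha^2\varrho_n^3=n^{-1/2}.
\end{equation}

\begin{thm}[Main theorem]\label{thm:main}
Let $\lin,\lout>0$ and $n\ge1$.
\begin{enumerate}
\item For every admissible triple and every empirical barycenter,
\[
\E\,d^2(b_n,\bs)\le16\,\sigma^2\min(1,\varrho_n^2).
\]
\item There is a finite-dimensional space $S$ with the following property. For every estimator $\hat b:S^n\to S$ there is an admissible triple $(S,P,\bs)$, where $P$ has a unique barycenter and positive variance, such that
\[
\E\,d^2(\hat b,\bs)\ge10^{-7}\,\sigma^2\min(1,\varrho_n^2).
\]
\item The barycenter is unique for all admissible triples if and only if $k\ge0$.
\end{enumerate}
\end{thm}

Thus the empirical barycenter is minimax optimal, up to an absolute constant, for all values of the three parameters. With $k_n=(\alpha^2/n)^{1/3}$, equation~\eqref{eq:rho} gives three regimes:
\[
\varrho_n^2\asymp
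\begin{cases}
1/(k^2n)&\text{if }k\ge k_n,\\
(\alpha^4n)^{-1/3}&\text{if }|k|\le k_n,\\
|k|/\alpha^2&\text{if }k\le-k_n.
\end{cases}
\]
The order in~\eqref{eq:old} is therefore improved by an unbounded factor when $0<k\ll k_n$. Consistency persists at $k=0$, and it is lost, uniformly over the class, as soon as $k<0$. In particular no value of $\lout$ compensates for $\lin\le1$.

Part~(1) follows from two explicit bounds. We write $t_-=\max(-t,0)$.

\begin{thm}\label{thm:explicit}
For every admissible triple and every empirical barycenter,
\begin{align}
\E\,d^2(b_n,\bs)&\le\frac{(1+\sqrt{1-k})^2}{k^2}\,\frac{\sigma^2}{n}&&\text{if }k>0,\label{eq:A}\\
\E\,d^2(b_n,\bs)&\le4\sigma^2\Big(\frac{k_-}{\alpha^2}+\frac1{(\alpha^4n)^{1/3}}\Big)&&\text{for all }k.\label{eq:B}
\end{align}
\end{thm}

The bound~\eqref{eq:A} improves~\eqref{eq:old} for every $k>0$, and it tends to the Hilbert value $\sigma^2/n$ as $k\to1$.

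We do not determine the best absolute constants. Also, the lower bound concerns the class of all nonnegatively curved spaces, and the space in part~(2) depends on $n$. A given space, such as a sphere or the Wasserstein space, may allow better bounds.

\section{Geometry and barycenters}

\subsection{Preliminaries}

We refer to~\cite{AKP} for Alexandrov geometry. A geodesic space satisfies $\curv(S)\ge0$ if, for every geodesic $\gamma:[0,1]\to S$, every $b\in S$ and every $t\in[0,1]$,
\begin{equation}\label{eq:cbb}
d^2(b,\gamma(t))\ge(1-t)\,d^2(b,\gamma(0))+t\,d^2(b,\gamma(1))-t(1-t)\,d^2(\gamma(0),\gamma(1)).
\end{equation}
In such a space geodesics do not branch, so an extendible geodesic is the only geodesic between its endpoints. Adjacent angles along a geodesic sum to $\pi$.

Let $T_pS$ be the tangent cone at $p$, with norm $\|\cdot\|$, bracket $\langle\cdot,\cdot\rangle$ and metric $\|u-v\|^2=\|u\|^2+\|v\|^2-2\langle u,v\rangle$. The vector $\log_p(x)\in T_pS$ has length $d(p,x)$ and points along a chosen geodesic from $p$ to $x$. We follow the measurability conventions of~\cite[Remark~6]{LPRS}. The hinge comparison reads
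\begin{equation}\label{eq:hinge}
d(x,y)\le\|\log_p(x)-\log_p(y)\|.
\end{equation}

Throughout, we abbreviate
\[
a=\lin,\qquad c=1+\lout,\qquad\text{so that}\qquad\alpha=1-\frac1c,\qquad1-k=\frac1a+\frac1c.
\]

\subsection{Tangent cone at a barycenter}

We use two known results.

\begin{thm}\label{thm:tools}
Let $S$ be a complete separable geodesic space with $\curv(S)\ge0$.
\begin{enumerate}
\item \textup{\cite[Theorem~7]{LPRS}} Let $\bs$ be a barycenter of $P\in\mathcal P_2(S)$. There is a subset $\mathcal L\subset T_{\bs}S$ which is a Hilbert space for the cone metric and contains $\log_{\bs}(\supp P)$. If $Q\in\mathcal P_2(S)$ is supported in $\supp(P)$, and $\bar\xi_Q\in\mathcal L$ is the mean of $\log_{\bs}$ under $Q$, then
\[
\int\langle\log_{\bs}(x),\log_{\bs}(b)\rangle\,\ud Q(x)=\langle\bar\xi_Q,\log_{\bs}(b)\rangle\qquad\text{for all }b\in S.
\]
Moreover, $\bar\xi_P=0$.
\item \textup{\cite[section ``Gradient exponent'']{AKP}} For every $p\in S$ there is a $1$-Lipschitz map $\gexp_p:T_pS\to S$ such that $\gexp_p(\log_p(x))=x$ for all $x\in S$.
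\end{enumerate}
\end{thm}

For an admissible triple, set
\[
\varepsilon_n=\|\bar\xi_{P_n}\|,\qquad\sigma_n^2=\frac1n\sum_{i=1}^nd^2(\bs,X_i).
\]
Since $\bar\xi_{P_n}$ is an average of independent centered vectors in $\mathcal L$,
\begin{equation}\label{eq:moments}
\E\,\varepsilon_n^2=\sigma^2/n,\qquad\E\,\sigma_n^2=\sigma^2.
\end{equation}

\section{Main results}

\subsection{Hugging with a remainder}

The proof in~\cite{LPRS} rests on a lower bound for the \emph{hugging function}, which amounts to~\eqref{eq:hug2} below without its last term. That term may vanish at a single data point. What we add is that it cannot vanish on average at a point that competes with $\bs$.

\begin{lem}\label{lem:hug}
Let $\curv(S)\ge0$ and let $\bs,x,b\in S$. Suppose that $x$ is reached from $\bs$ by a $(\lin,\lout)$-extendible geodesic. Write $\xi=\log_{\bs}(x)$, $u=\log_{\bs}(b)$, $\ell=\|\xi\|$, $r=\|u\|$, and
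\[
\Delta(x)=\sqrt{a^2\ell^2+2a\langle\xi,u\rangle+r^2}-a\ell.
\]
Then $|\Delta(x)|\le r$, and
\begin{align}
d^2(b,x)-d^2(\bs,x)&\ge\alpha r^2-2\ell\Delta(x)+\Delta(x)^2/c\label{eq:hug1}\\
&=-2\langle\xi,u\rangle+kr^2+(1-k)\Delta(x)^2.\label{eq:hug2}
\end{align}
\end{lem}

\begin{proof}
Write $\Delta=\Delta(x)$. The bound $|\Delta|\le r$ follows from $|\langle\xi,u\rangle|\le\ell r$. Let $\gamma:[-a,c]\to S$ be the extended geodesic, and put $p=\gamma(-a)$, $q=\gamma(c)$. Since adjacent angles sum to $\pi$, inequality~\eqref{eq:hinge} gives $d(b,p)\le a\ell+\Delta$. By the triangle inequality,
\[
d(b,q)\ge(a+c)\ell-d(b,p)\ge c\ell-\Delta,\qquad d(b,q)\ge r-c\ell\ge\Delta-c\ell.
\]
So $d^2(b,q)\ge(c\ell-\Delta)^2$. Apply~\eqref{eq:cbb} to the geodesic from $\bs$ to $q$, at time $1/c$:
\[
d^2(b,x)\ge\alpha r^2+\frac{(c\ell-\Delta)^2}{c}-(c-1)\ell^2.
\]
This is~\eqref{eq:hug1}. Squaring the definition of $\Delta$ gives $2\ell\Delta=2\langle\xi,u\rangle+(r^2-\Delta^2)/a$, which yields~\eqref{eq:hug2}.
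\end{proof}

\subsection{A master theorem}

\begin{thm}\label{thm:master}
Let $(S,P,\bs)$ be admissible. Let $Q\in\mathcal P_2(S)$ be supported in $\supp(P)$, with $\sigma_Q^2:=\int d^2(\bs,x)\,\ud Q(x)>0$. If $b$ is a barycenter of $Q$ and $r=d(b,\bs)$, then
\begin{equation}\label{eq:master}
kr^2+\frac{(1-k)\alpha^2}{4\sigma_Q^2}\,r^4\le2\|\bar\xi_Q\|\,r-\|\bar\xi_Q\|^2.
\end{equation}
\end{thm}

\begin{proof}
Put $D=\int(d^2(b,x)-d^2(\bs,x))\,\ud Q(x)$ and $y=\gexp_{\bs}(\bar\xi_Q)$. By Theorem~\ref{thm:tools} and the Hilbert structure of $\mathcal L$,
\[
\int d^2(y,x)\,\ud Q(x)\le\int\|\bar\xi_Q-\log_{\bs}(x)\|^2\,\ud Q(x)=\sigma_Q^2-\|\bar\xi_Q\|^2.
\]
Since $b$ is a barycenter of $Q$, it follows that $D\le-\|\bar\xi_Q\|^2\le0$.

Let $m^2=\int\Delta^2\,\ud Q$. Integrating~\eqref{eq:hug1} and using the Cauchy--Schwarz inequality, we get $0\ge D\ge\alpha r^2-2\sigma_Qm$. Hence $m\ge\alpha r^2/(2\sigma_Q)$. Integrating~\eqref{eq:hug2} with Theorem~\ref{thm:tools}(1), we get
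\[
-\|\bar\xi_Q\|^2\ge D\ge-2\|\bar\xi_Q\|\,r+kr^2+(1-k)m^2.
\]
As $1-k>0$, we may insert the lower bound on $m$.
\end{proof}

Take $Q=P$. The right-hand side of~\eqref{eq:master} then vanishes, so $\bs$ is the only barycenter when $k\ge0$ (the case $\sigma=0$ is trivial). This is the ``if'' direction of Theorem~\ref{thm:main}(3).

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $r=d(b_n,\bs)$. If $\sigma_n=0$, then $r=0$. Otherwise we apply Theorem~\ref{thm:master} with $Q=P_n$.

If $k>0$, then $kr^2-2\varepsilon_nr+\varepsilon_n^2\le0$, so
\begin{equation}\label{eq:detA}
r\le\frac{1+\sqrt{1-k}}{k}\,\varepsilon_n.
\end{equation}
Together with~\eqref{eq:moments}, this proves~\eqref{eq:A}.

For~\eqref{eq:B} we may assume $k\le0$. Indeed, if $k>0$ we can lower $\lin$ to $1/\alpha$, which preserves admissibility and $\alpha$ and makes $k=0$. Now $1-k\ge1$, so~\eqref{eq:master} gives
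\[
r^3\le Ar+B,\qquad A=\frac{4k_-\sigma_n^2}{\alpha^2},\qquad B=\frac{8\sigma_n^2\varepsilon_n}{\alpha^2}.
\]
Considering separately $r\le B^{1/3}$ and $r>B^{1/3}$, we find $r^2\le A+B^{2/3}$. That is,
\begin{equation}\label{eq:detB}
r^2\le\frac{4k_-\sigma_n^2}{\alpha^2}+4\Big(\frac{\sigma_n^2\varepsilon_n}{\alpha^2}\Big)^{2/3}.
\end{equation}
By H\"older's inequality and~\eqref{eq:moments}, $\E[(\sigma_n^2)^{2/3}(\varepsilon_n^2)^{1/3}]\le\sigma^2n^{-1/3}$. This proves~\eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The triangle inequality in $L^2(P_n)$ and the minimality of $b_n$ give $d(b_n,\bs)\le2\sigma_n$. So the risk is at most $4\sigma^2$.

If $k\le0$, then~\eqref{eq:rho} shows that $\varrho_n^2$ is at least $k_-/\alpha^2$ and at least $(\alpha^4n)^{-1/3}$. Then~\eqref{eq:B} bounds the risk by $8\sigma^2\varrho_n^2$.

If $k>0$, one of the two terms on the left of~\eqref{eq:rho} is at least $n^{-1/2}/2$. If it is the first, \eqref{eq:A} bounds the risk by $16\sigma^2\varrho_n^2$. If it is the second, \eqref{eq:B} bounds it by $2^{8/3}\sigma^2\varrho_n^2$.
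\end{proof}

\subsection{Tail bound}

The inequalities~\eqref{eq:detA} and~\eqref{eq:detB} hold for every sample, so they also control deviations. Note that~\eqref{eq:rho} makes sense for any real $n>0$.

\begin{cor}
Let $(S,P,\bs)$ be admissible, with $P$ supported in the ball of radius $L$ around $\bs$. Let $\eta\in(0,1)$ and $n'=n/(1+\sqrt{2\log(1/\eta)})^2$. With probability at least $1-\eta$,
\[
d^2(b_n,\bs)\le16L^2\min(1,\varrho_{n'}^2).
\]
\end{cor}

\begin{proof}
Changing one observation changes $\varepsilon_n$ by at most $2L/n$. By the bounded differences inequality, $\varepsilon_n\le L/\sqrt{n'}$ with probability at least $1-\eta$. Also $\sigma_n\le L$. Insert these bounds in~\eqref{eq:detA} and~\eqref{eq:detB}, and conclude as in the preceding proof.
\end{proof}

\section{Positively curved polyhedral spaces}

We now construct the spaces that prove the remaining parts of Theorem~\ref{thm:main}. They are glued from copies of a convex polyhedron, as in the basic construction for reflection groups~\cite{Dav08}, except that a mirror may consist of several facets.

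\subsection{Mirror spaces}

Let $M\ge1$ and let $J$ be a finite set. For $m\in\{1,\dots,M\}$ and $j\in J$, consider affine functions on a Euclidean space,
\[
H_{m,j}(y)=H_{m,j}(0)-\langle y,\nu_{m,j}\rangle,\qquad H_{m,j}(0)>0,\qquad|\nu_{m,j}|=1,
\]
and assume that
\begin{equation}\label{eq:obtuse}
\langle\nu_{m,j},\nu_{m',j'}\rangle\le0\qquad\text{whenever }m\ne m'.
\end{equation}
Let $K$ be the polyhedron on which all $H_{m,j}$ are nonnegative. Its $m$-th \emph{mirror} is
\[
W_m=\{y\in K:H_{m,j}(y)=0\text{ for some }j\}.
\]
The associated \emph{mirror space} $S$ is the quotient of $K\times\{\pm1\}^M$ in which $(y,s)$ and $(y,s')$ are identified when $y\in W_m$ for every $m$ with $s_m\ne s'_m$. We give $S$ the glued length metric. It is a proper geodesic space.

We use the following classical criterion; see \cite[Example~2.9(6)]{BGP} and the chapter on polyhedral spaces in~\cite{AKP}. Consider a connected space glued along faces from finitely many convex Euclidean polyhedra of the same dimension. It has nonnegative curvature if every facet belongs to exactly two polyhedra, every face of codimension at least two has a connected link, and the total angle around every face of codimension two is at most $2\pi$. The criterion is local, so by the globalization theorem it also covers unbounded polyhedra.

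\begin{lem}\label{lem:mirror}
A mirror space satisfies $\curv(S)\ge0$, and for all $(p,s),(q,s')\in S$,
\begin{equation}\label{eq:dist}
d^2\big((p,s),(q,s')\big)\ge|p-q|^2+4\sum_{m:\,s_m\ne s'_m}\ \min_{j\in J}H_{m,j}(p)H_{m,j}(q).
\end{equation}
\end{lem}

\begin{proof}
The outer unit normal of each facet of $K$ is some $\nu_{m,j}$. By~\eqref{eq:obtuse} the index $m$ is unique, and we call it the label of the facet. If $y\in K$ and $H_{m,j}(y)=0$, then $\nu_{m,j}$ is a nonnegative combination of the normals of the facets through $y$. Taking the inner product with $\nu_{m,j}$ and using~\eqref{eq:obtuse}, we see that one of these facets has label $m$. Thus the mirrors through $y$ are exactly those given by the labels of the facets through $y$.

It follows that each facet lies in exactly two copies of $K$. It also follows that the copies around any point are joined through facets containing that point, so links are connected. A face of codimension two lies in two facets of $K$. If their labels agree, two copies meet there, each with angle less than $\pi$. If their labels differ, four copies meet there, each with angle at most $\pi/2$ by~\eqref{eq:obtuse}. Hence $\curv(S)\ge0$.

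To prove~\eqref{eq:dist}, take a piecewise linear path of length $L$ between the two points, with constant speed on $[0,1]$. Let $y(t)\in K$ be its first component and let $v=\dot y-(q-p)$. Then $L^2=|p-q|^2+\int_0^1|v|^2$.

For each $m$ with $s_m\ne s'_m$ the path meets $W_m$. Choose $t_m$ and $j_m$ such that $H_{m,j_m}(y(t_m))=0$, and write $H_m=H_{m,j_m}$, $\nu_m=\nu_{m,j_m}$. If $t_m\in\{0,1\}$, the $m$-th term of~\eqref{eq:dist} vanishes, and we discard $m$. For the remaining indices let $\chi_m=\one_{[0,t_m]}-t_m$. Then
\begin{gather*}
B_m:=\int_0^1\chi_m\langle v,\nu_m\rangle=(1-t_m)H_m(p)+t_mH_m(q)\ge0,\\
\int_0^1\chi_m\chi_{m'}=\min(t_m,t_{m'})-t_mt_{m'}\ge0.
\end{gather*}
Put $\psi=\sum_m\frac{B_m}{t_m(1-t_m)}\chi_m\nu_m$. By~\eqref{eq:obtuse}, the cross terms in $\int|\psi|^2$ are nonpositive. Therefore
\[
\int_0^1|v|^2\ge2\int_0^1\langle v,\psi\rangle-\int_0^1|\psi|^2\ge\sum_m\frac{B_m^2}{t_m(1-t_m)}\ge4\sum_mH_m(p)H_m(q),
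\]
where the last step is the inequality of arithmetic and geometric means.
\end{proof}

\subsection{Extendible geodesics}

Suppose that, for some $i\in J$, the vectors $\nu_{1,i},\dots,\nu_{M,i}$ are orthonormal. Define the folding map
\[
\phi_i(y)=y-2\sum_m\big(H_{m,i}(y)\big)_-\,\nu_{m,i}.
\]
It replaces each coordinate $H_{m,i}(y)$ by its absolute value, so it is $1$-Lipschitz. The next lemma reduces extendibility to finitely many scalar inequalities.

\begin{lem}\label{lem:extend}
Let $\xi\in K$, $p=\phi_i(-a\xi)$ and $q=\phi_i(c\xi)$. Suppose that $H_{m,i}(-a\xi)H_{m,i}(c\xi)<0$ for all $m$. Suppose also that, for all $m$ and all $j\ne i$,
\begin{equation}\label{eq:crit}
H_{m,j}(p)\ge0,\qquad H_{m,j}(q)\ge0,\qquad H_{m,j}(p)H_{m,j}(q)\ge H_{m,i}(p)H_{m,i}(q).
\end{equation}
Then, for every $s$, the path $t\in[0,1]\mapsto(t\xi,s)$ is a $(\lin,\lout)$-extendible geodesic.
\end{lem}

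\begin{proof}
Let $\pi$ be the nearest point projection onto $K$. We claim that $H_{m,i}(y)=0$ implies $\pi(y)\in W_m$. The vector $y-\pi(y)$ is a nonnegative combination of normals of constraints that are active at $\pi(y)$. If $\pi(y)\notin W_m$, none of these has index $m$, and~\eqref{eq:obtuse} gives $H_{m,i}(\pi(y))=\langle y-\pi(y),\nu_{m,i}\rangle\le0$. This contradicts $\pi(y)\in K\setminus W_m$.

For $t\in[-a,c]$, define
\[
\gamma(t)=\Big(\pi(\phi_i(t\xi)),\ \big(s_m\sgn H_{m,i}(t\xi)\big)_{m\le M}\Big),
\]
with $\sgn0=1$. By the claim, the $m$-th sign changes only at a point of $W_m$. So $\gamma$ is continuous and $|\xi|$-Lipschitz. It equals $(t\xi,s)$ on $[0,1]$. Its endpoints lie over $p,q\in K$ and have opposite sign vectors. By~\eqref{eq:dist}, \eqref{eq:crit} and orthonormality,
\[
d^2(\gamma(-a),\gamma(c))\ge|p-q|^2+4\sum_mH_{m,i}(p)H_{m,i}(q)=(a+c)^2|\xi|^2.
\]
Hence $\gamma$ is a geodesic.
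\end{proof}

\subsection{Examples}

\subsubsection{One mirror: two barycenters when $k<0$}

Let $g_1,\dots,g_N$ be the unit vertices of a regular simplex centered at $0$, and let $e$ be a unit vector orthogonal to them. Take $M=1$ and drop the index $m$. For $\tau\in(0,1)$, set
\[
\nu_j=\sqrt{1-\tau^2}\,e+\tau g_j,\qquad H_j(y)=\tau-\langle y,\nu_j\rangle.
\]
Each $g_i$ lies on the mirror. For $\xi=g_i$ we have $p=-ag_i$ and $q=cg_i-2(c-1)\tau\nu_i$, so $H_i(p)H_i(q)=\tau^2(1+a)(c-1)$. For $j\ne i$, as $N\to\infty$,
\[
H_j(p)\to\tau,\qquad H_j(q)\to\tau\big(1+2(c-1)(1-\tau^2)\big).
\]
Consequently,
\[
H_j(p)H_j(q)-H_i(p)H_i(q)\to\tau^2\big(-ack-2(c-1)\tau^2\big).
\]
If $k<0$, then~\eqref{eq:crit} holds for $\tau$ small and $N$ large, and Lemma~\ref{lem:extend} applies. Let $P$ be uniform on the points $(g_i,+1)=(g_i,-1)$. The mean squared distance to $(y,\pm1)$ is $1+|y|^2$. So the two distinct points $(0,+1)$ and $(0,-1)$ are both barycenters, and each gives an admissible triple. This completes the proof of Theorem~\ref{thm:main}(3).

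\subsubsection{Many mirrors: the minimax lower bound}

We use $2n$ mirrors and place each data point on all of them but one. An observation then reveals only one sign of the barycenter. The last step is a simple instance of Assouad's hypercube argument~\cite{Ass83}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
\emph{Step 1: parameters.} We may assume $k\ge-\alpha^2$. Otherwise, increase $\lin$ until $k=-\alpha^2$. This only strengthens admissibility, and $\varrho_n>1$ both before and after the change. In particular,
\[
1/a\le2\alpha\le2,\qquad1-k\le2.
\]
Set
\[
M=2n,\qquad\mu=1/M,\qquad r=10^{-3}\min(1,\varrho_n),\qquad h=r/\sqrt M.
\]
If $h<2\mu$, then $r^2<2/n$. In this case take $S=\R$. The minimax risk of the Gaussian location model with variance $\sigma^2$ is $\sigma^2/n>\sigma^2r^2/2$, and the claim follows. From now on, assume $h\ge2\mu$. Define
\[
\tau=\frac{h-\mu}{1-\mu},\qquad w=h-\tau=\mu(1-\tau),\qquad\delta=20h(h+\alpha r^2).
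\]
Since $h\le r\le10^{-3}$ and $h^2=r^2\mu$, we have
\begin{equation}\label{eq:sizes}
\frac h2\le\tau\le h,\qquad\frac\mu2\le w\le\mu,\qquad\delta\le\frac h{40},\qquad h^2\le2\cdot10^{-6}w.
\end{equation}
By convexity, $kt+\alpha^2t^3\le n^{-1/2}$ for $t=\min(1,\varrho_n)$. Multiplying by $10^{-3}/\sqrt M$, we obtain
\begin{equation}\label{eq:budget}
kh+10^6\alpha^2r^2h\le10^{-3}\sqrt2\,\mu\le\frac w2.
\end{equation}
In particular $k\le1/4$.

\smallskip
\emph{Step 2: the space.} In an orthogonal sum $\R^{M-1}\oplus\R^{M-1}\oplus\R e$, with $|e|=1$, choose vectors $f_1,\dots,f_M$ in the first summand and $g_1,\dots,g_M$ in the second such that
\[
\langle f_i,f_j\rangle=\langle g_i,g_j\rangle=\one_{i=j}-\mu.
\]
These are centered regular simplices, so $\sum_if_i=\sum_ig_i=0$. For $m,j\in\{1,\dots,M\}$, let
\[
\nu_{m,j}=f_m+\tau g_j+\sqrt{\mu-\tau^2(1-\mu)}\;e,\qquad H_{m,j}(y)=h-\delta\one_{m=j}-\langle y,\nu_{m,j}\rangle.
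\]
The square root is real because $\tau^2\le r^2\mu$. We compute
\[
\langle\nu_{m,j},\nu_{m',j'}\rangle=\one_{m=m'}-\tau^2\one_{j\ne j'}.
\]
So~\eqref{eq:obtuse} holds, and $(\nu_{m,i})_m$ is orthonormal for every $i$. Let $S$ be the mirror space, and put $\xi_i=g_i-f_i$. Then $\langle\xi_i,\nu_{m,j}\rangle=-\one_{m=i}+\tau\one_{j=i}+w$, and therefore
\begin{equation}\label{eq:data}
H_{m,j}(\xi_i)=\one_{m=i}+\tau\one_{j\ne i}-\delta\one_{m=j}.
\end{equation}
By~\eqref{eq:sizes}, $\xi_i$ belongs to $K$. It lies on $W_m$ for every $m\ne i$, and not on $W_i$.

\smallskip
\emph{Step 3: extendibility.} We check the hypotheses of Lemma~\ref{lem:extend} for $\xi=\xi_i$. Along the line through $\xi_i$,
\[
H_{m,i}(t\xi_i)=h(1-t)\quad(m\ne i),\qquad H_{i,i}(t\xi_i)=h-\delta+t(1-h).
\]
Put
\[
\theta_-=1-h-\frac{h-\delta}a,\qquad\theta_+=1-h+\frac{h-\delta}c.
\]
Then $1-3h\le\theta_-\le\theta_+\le1$ and $\theta_+-\theta_-\le2h$. At $t=-a$ and $t=c$, the function $H_{m,i}(t\xi_i)$ takes the values $(1+a)h$ and $-c\alpha h$ if $m\ne i$. It takes the values $-a\theta_-$ and $c\theta_+$ if $m=i$. So the sign condition holds, and
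\[
p=-a\xi_i-2a\theta_-\nu_{i,i},\qquad q=c\xi_i-2c\alpha h\sum_{m\ne i}\nu_{m,i}.
\]
Fix $j\ne i$. For every $y$,
\[
H_{m,j}(y)-H_{m,i}(y)=\delta(\one_{m=i}-\one_{m=j})+\tau\langle y,g_i-g_j\rangle.
\]
Moreover $\langle\xi_i,g_i-g_j\rangle=1$, and $\langle\nu_{m,i},g_i-g_j\rangle=\tau$ for every $m$. Using $\tau\le h$ and $Mh^2=r^2$, we get
\begin{equation}\label{eq:shift}
\tau\langle p,g_i-g_j\rangle\ge-a(\tau+2h^2),\qquad\tau\langle q,g_i-g_j\rangle\ge c(\tau-2\alpha r^2h).
\end{equation}

\emph{The mirror $m=i$.} Here $H_{i,i}(p)H_{i,i}(q)=ac\,\theta_-\theta_+$. Let $U=\theta_--\tau-2h^2$ and $V=\theta_++\tau-2\alpha r^2h$. Both are at least $1/2$, and~\eqref{eq:shift} gives
\[
H_{i,j}(p)/a\ge U+\delta/a,\qquad H_{i,j}(q)/c\ge V+\delta/c.
\]
Since $(\theta_--\tau)(\theta_++\tau)\ge\theta_-\theta_+-3h^2$, we have $UV\ge\theta_-\theta_+-7h^2-2\alpha r^2h$. Hence
\[
\frac{H_{i,j}(p)H_{i,j}(q)}{ac}\ge UV+\frac{(1-k)\delta}2\ge UV+\frac38\delta\ge\theta_-\theta_+,
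\]
by the choice of $\delta$. This is~\eqref{eq:crit} for $m=i$.

\emph{The mirrors $m\ne i$.} Here $H_{m,i}(p)H_{m,i}(q)=ac\,(1+1/a)\alpha h^2$. By~\eqref{eq:shift} and $2\alpha r^2h\le\delta$,
\[
\frac{H_{m,j}(p)}a\ge\Big(\frac ha+w\Big)-\Big(2h^2+\frac\delta a\Big),\qquad\frac{H_{m,j}(q)}c\ge(\alpha h+\tau)-2\delta.
\]
Both lower bounds are positive by~\eqref{eq:sizes}. The constant $k$ enters through the identity
\[
\Big(\frac ha+w\Big)(\alpha h+\tau)-\Big(1+\frac1a\Big)\alpha h^2=\tau(w-kh),
\]
which follows from $h=\tau+w$. Since $\alpha h+\tau\le2h$, we deduce that
\[
\frac{H_{m,j}(p)H_{m,j}(q)-H_{m,i}(p)H_{m,i}(q)}{ac}\ge\tau(w-kh)-h\Big(4h^2+\frac{4\delta}a+\frac{2\delta w}h\Big).
\]
Now $4\delta/a\le8\alpha\delta\le160h^2+160\alpha^2r^2h$. By~\eqref{eq:sizes}, the last bracket is therefore at most $w/10+160\alpha^2r^2h$. On the other hand, \eqref{eq:budget} and $\tau\ge h/2$ give
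\[
\tau(w-kh)\ge h\Big(\frac w4+\frac{10^6}2\alpha^2r^2h\Big).
\]
So~\eqref{eq:crit} holds for $m\ne i$ as well.

\smallskip
\emph{Step 4: the distributions.} For $s\in\{\pm1\}^M$, let $P_s$ be uniform on the $M$ points $(\xi_i,s)$, and let $\bs_s=(0,s)$. Since $\sum_i\xi_i=0$, inequality~\eqref{eq:dist} gives
\[
\int d^2\big((y,s'),x\big)\,\ud P_s(x)\ge|y|^2+2(1-\mu),
\]
with equality at $\bs_s$. If $y=0$ and $s'_i\ne s_i$ for some $i$, the inequality is strict, because neither $0$ nor $\xi_i$ lies on $W_i$. So $\bs_s$ is the unique barycenter of $P_s$, and $\sigma^2=2(1-\mu)\le2$. By Step~3, the triple $(S,P_s,\bs_s)$ is admissible.

\smallskip
\emph{Step 5: the risk.} Draw $s$ uniformly, and independently draw uniform indices $i_1,\dots,i_n$. Given $s$, the points $X_l=(\xi_{i_l},s)$ form a sample from $P_s$. Let $s'$ be obtained from $s$ by reversing every sign whose index was not drawn. Given the indices, $s'$ is also uniform. By~\eqref{eq:data}, the point $(\xi_i,s)$ of $S$ depends on $s$ only through $s_i$, so $s$ and $s'$ produce the same sample.

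At least $n$ signs are reversed, so~\eqref{eq:dist} gives $d^2(\bs_s,\bs_{s'})\ge4n(h-\delta)^2$. Hence every estimator $\hat b$ satisfies
\[
\E\,d^2(\hat b,\bs_s)=\frac12\,\E\big[d^2(\hat b,\bs_s)+d^2(\hat b,\bs_{s'})\big]\ge\frac14\,\E\,d^2(\bs_s,\bs_{s'})\ge n(h-\delta)^2\ge\frac25r^2.
\]
For at least one $s$, the risk under $P_s$ is therefore at least $\sigma^2r^2/5\ge10^{-7}\sigma^2\min(1,\varrho_n^2)$.
\end{proof}

\end{document}
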